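\documentclass{amsart}

\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\p}{\mathfrak p}
\newcommand{\calE}{\mathcal E}
\newcommand{\calX}{\mathcal X}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of a local-global principle]{A short proof of the local-global principle for periodic points of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krumm proved that a quadratic polynomial over a number field $K$ which has points of period $n$ in all non-archimedean completions of $K$ has such a point in $K$. This holds always for $n\le 3$, and outside finitely many linear conjugacy classes for $n=4$ and $5$. His argument depends on a computer enumeration of subgroups. We give a short proof which needs no machine computation and which covers every $n\ge 4$ at once. We also give short proofs of his two refinements over $\Q$.
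\end{abstract}

\maketitle

\section{Introduction}\label{intro_section}

Let $K$ be a number field and $f\in K[x]$ a quadratic polynomial, with iterates $f^n$. An element $\alpha$ of an extension of $K$ has \textit{period} $n$ if $n$ is the least positive integer with $f^n(\alpha)=\alpha$. Write $K_{\p}$ for the completion of $K$ at a finite prime $\p$. In \cite{krumm_lgp}, Krumm studied the following assertion.
\begin{equation*}\tag*{$\calE(f,n)$}
\textit{If every $K_{\p}$ contains a point of period $n$ for $f$, then so does $K$.}
\end{equation*}
The assertion is unchanged when $f$ is conjugated by a linear polynomial over $K$, and each linear conjugacy class contains exactly one polynomial $f_c(x)=x^2+c$ with $c\in K$. The purpose of this article is to give short proofs of the two theorems below.

\begin{thm}\label{small_thm}
If $n\le 3$, then $\calE(f,n)$ holds for every quadratic polynomial $f\in K[x]$.
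\end{thm}

\begin{thm}\label{large_thm}
Let $n\ge 4$. For all but finitely many $c\in K$, the primes $\p$ such that $f_c$ has no point of period $n$ in $K_{\p}$ have positive density. In particular, $\calE(f,n)$ fails for at most finitely many linear conjugacy classes of quadratic polynomials over $K$.
\end{thm}

Theorem \ref{small_thm} and the finiteness of the set of failures for $n=4,5$ are the main results of \cite{krumm_lgp} (Theorems 1.1 and 1.2 there). For $n=4$ and $5$ the original proof searches through $164$ and $20844$ conjugacy classes of subgroups by computer. It then constructs auxiliary curves whose genera, $9$ and $11$, are also found by computer. Krumm later obtained sharper results over $\Q$, for $n=4$ in \cite{krumm_fourth} and for $n=5,6,7,9$ in \cite{krumm_finiteness}, again by machine computations for each value of $n$. To our knowledge Theorem \ref{large_thm} is new for general $n$.

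Over $\Q$ one can say more. Let $\tau_5(c,z)$ be the sextic in $z$ whose roots are the sums of the points in the $5$-cycles of $f_c$. Let $\calX$ be the curve of triples $(a,b,c)$ such that $z^2-az-b$ divides $\tau_5(c,z)$; this is the curve of genus $11$ in \cite{krumm_lgp}. We reprove Theorems 1.3 and 1.4 of that paper in the following form.

\begin{thm}\label{rational_thm}
Let $f\in\Q[x]$ be quadratic. The primes $p$ such that $f$ has no point of period $4$ in $\Q_p$ have positive density. The same is true for period $5$, provided that $\calX(\Q)=\{(1,8,-2),(-2,-1,-4/3)\}$.
\end{thm}

Panraksa \cite{panraksa} has recently proved the statement for period $5$ unconditionally, using a Mordell--Weil sieve and $p$-adic integration. We do not reprove that stronger result.

The idea behind Theorem \ref{large_thm} is as follows. Let $X$ be the Galois closure, over the $c$-line, of the curve $C_1(n)$ that parametrizes points of period $n$. An exceptional parameter comes from a $K$-rational point on a quotient $X/H$, where every element of $H$ fixes some point of period $n$. We show that the inertia elements in such a group $H$ have a \textit{common} fixed point. Hence an unramified cover of $X/H$ maps onto $C_1(n)$. Since $C_1(n)$ has genus at least $2$, so does $X/H$, and Faltings's theorem applies. There is no need to list the groups $H$, or even to know the Galois group of $X$.

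Several parts of this plan are borrowed. The translation into group theory by Chebotarev's theorem is that of \cite{berend-bilu, krumm_lgp}, and the covering of the Galois group by one stabilizer per cycle is from \cite[\S3]{krumm_lgp}. The reduction to quotient curves is the usual one for Hilbert's irreducibility theorem \cite[\S3.3]{serre}. The closest earlier work is \cite{krumm_finiteness}, where that reduction is combined with Morton's description of the ramification \cite{morton_curves} to compute or bound the genera of quotients of $X$. A comparison of genera was used for a similar purpose by M\"uller \cite{muller}, for polynomials with doubly transitive Galois group. Our contribution is Lemma \ref{common_lem} and its use in Proposition \ref{genus_prop}.

In \S\ref{background_section} we state the classical facts that we use. The key argument is in \S\ref{group_section}, and Theorems \ref{small_thm} and \ref{large_thm} are deduced in \S\ref{quadratic_section}. Theorem \ref{rational_thm} is proved in \S\ref{rational_section}, which is not needed for the other two.

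\section{Preliminaries on derangements and dynatomic polynomials}\label{background_section}

\subsection{Derangements}
A \textit{derangement} is a permutation with no fixed point.

\begin{lem}\label{chebotarev_lem}
Let $P\subset\bar K$ be a finite Galois-stable set. If $\Gal(K(P)/K)$ contains a derangement of $P$, then $\prod_{\alpha\in P}(x-\alpha)$ has no root in $K_{\p}$ for a set of primes $\p$ of positive density.
\end{lem}
\begin{proof}
For $\p$ unramified in $K(P)$, the roots in $K_{\p}$ correspond to the points of $P$ fixed by a Frobenius element at $\p$. Apply Chebotarev's theorem.
\end{proof}

We also use the fact that a group is never the union of two proper subgroups. Indeed, if neither of the subgroups $A,B$ contains the other, take $a\in A\setminus B$ and $b\in B\setminus A$; then $ab\notin A\cup B$.

\subsection{Dynatomic polynomials}
Let $t$ be an indeterminate. There are polynomials $\Phi_n(t,x)\in\Z[t,x]$, monic in $x$, such that
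\[f_t^n(x)-x=\prod_{m\mid n}\Phi_m(t,x)\]
for all $n$; see \cite[\S4.1]{silverman}. Every point of period $n$ for $f_c$ is therefore a root of $\Phi_n(c,x)$. The polynomial $f_t^n(x)-x$ is separable, as one sees by setting $t=0$, so the roots of $\Phi_n(t,x)$ are exactly the points of period $n$ for $f_t$. Put $\nu(n)=\frac12\deg_x\Phi_n$, and let $\varphi$ be Euler's function.

\begin{thm}[Bousch {\cite[Chap. 3]{bousch}}; see also {\cite[Thm. C]{morton_curves}} and {\cite[\S2]{fps}}]\label{bousch_thm}
The polynomial $\Phi_n$ is irreducible in $\C[t,x]$. The smooth projective model $C_1(n)$ of the curve $\Phi_n=0$ has genus $g$ given by
\[2g-2=(n-3)\nu(n)-\sum_{m\mid n,\ m<n}m\,\varphi(n/m)\,\nu(m).\]
\end{thm}

\begin{cor}\label{genus_cor}
For $n\ge 4$, the genus of $C_1(n)$ is at least $2$.
\end{cor}
\begin{proof}
The genus is $2$ for $n=4$ and $14$ for $n=5$. For $n\ge 6$, let $S$ be the sum of $\nu(m)$ over the proper divisors $m$ of $n$. Then $S<2^{n/2}\le 2^{n-3}$, so $\nu(n)=2^{n-1}-S>3S$. Hence $2g-2>3(n-3)S-nS>0$.
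\end{proof}

A periodic orbit of length $m$ of a complex polynomial $f$ is \textit{parabolic} if its multiplier, the common value of $(f^m)'$ at its points, is a root of unity.

\begin{thm}[Fatou; see {\cite[\S10]{milnor}}]\label{fatou_thm}
A quadratic polynomial $f\in\C[x]$ has at most one parabolic orbit. If this orbit has length $m$, its multiplier has order $q$, and $mq\mid n$, then each of its points is a root of $f^n(x)-x$ of multiplicity $q+1$.
\end{thm}

This is the quadratic case of the usual count of petals. The multiplicity is $kq+1$, where $k\ge1$ is the number of cycles of attracting petals. Each cycle of petals attracts its own critical point, and $f$ has only one critical point in $\C$.

\section{Subgroups without derangements}\label{group_section}

\textbf{Notation.} Fix $n$. Let $N$ be a splitting field of $\Phi_n$ over $\C(t)$, let $X$ be the smooth projective curve with function field $N$, and let $\Gamma=\Gal(N/\C(t))$. We view $\Gamma$ as a group of permutations of the set $R\subset N$ of roots of $\Phi_n$. The map $f_t$ partitions $R$ into \textit{cycles} of length $n$ and commutes with $\Gamma$. Thus $\Gamma$ permutes the cycles, and an element that fixes one point of a cycle fixes all of them. The \textit{inertia groups} are the stabilizers in $\Gamma$ of the points of $X$.

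Call $\sigma\in\Gamma$ \textit{elementary} if it fixes every root outside a single cycle, or if it interchanges two cycles and fixes every root outside them. The next lemma is a weak form of \cite[Props. 9 and 10]{morton_curves}; we include a proof.

\begin{lem}\label{inertia_lem}
Every element of an inertia group is either elementary or a derangement.
\end{lem}
\begin{proof}
The identity is elementary, so let $\sigma\ne1$ fix a point of $X$.

\underline{\textit{Case 1:}} The point lies over $t=\infty$. Substituting $t=-1/s^2$ and $x_i=y_i/s$ turns the equations $x_{i+1}=x_i^2+t$, for $i\in\Z/n\Z$, into
\[y_i^2-1=sy_{i+1}.\]
At $s=0$ this system has the $2^n$ nonsingular solutions $(\pm1,\ldots,\pm1)$, and Hensel's lemma lifts them to $\C[[s]]$. So all the roots of $f_t^n(x)-x$ lie in $\C((s))$ and have leading term $\pm s^{-1}$. It follows that $\sigma$ is conjugate to the automorphism induced by $s\mapsto -s$. This automorphism changes the leading term of every root, so $\sigma$ is a derangement.

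\underline{\textit{Case 2:}} The point lies over $t=b\in\C$. Write $\bar\alpha$ for the value of $\alpha\in R$ at this point, so that $\overline{\sigma(\alpha)}=\bar\alpha$. If $\sigma$ moves $\alpha$, then $\bar\alpha$ is a multiple root of $f_b^n(x)-x$, and hence $(f_b^n)'(\bar\alpha)=1$. Thus $\bar\alpha$ lies in the unique parabolic orbit $Z$ of $f_b$, and $mq\mid n$ in the notation of Theorem \ref{fatou_thm}.

The roots with value in $Z$ therefore include all those moved by $\sigma$. They form a union of cycles, and by Theorem \ref{fatou_thm} there are at most $m(q+1)\le n+m\le 2n$ of them. If they form one cycle, then $\sigma$ is elementary. Otherwise they form two cycles and $m=n$, so each of the two maps bijectively onto $Z$. Since $\sigma$ preserves values and is not the identity, it interchanges these two cycles. Again $\sigma$ is elementary.
\end{proof}

\begin{lem}\label{common_lem}
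If a subgroup $H\le\Gamma$ contains no derangement, then some $\alpha\in R$ is fixed by all the elementary elements of $H$.
\end{lem}
\begin{proof}
Choose $h\in H$ with as few fixed points as possible. Let $\alpha$ be one of them and let $A$ be its cycle, so that $h$ fixes $A$ pointwise. Suppose that an elementary $\sigma\in H$ moves $\alpha$.

Let $\beta$ be any root moved by $\sigma$. Since $\sigma$ is elementary, at least one of the distinct roots $\beta$ and $\sigma(\beta)$ lies in $A$, and so is fixed by $h$. Hence $h$ cannot send $\sigma(\beta)$ to $\beta$; that is, $h\sigma$ moves $\beta$. On the roots fixed by $\sigma$, the permutations $h\sigma$ and $h$ agree. Thus every fixed point of $h\sigma$ is a fixed point of $h$ other than $\alpha$. This contradicts the choice of $h$.
\end{proof}

\begin{prop}\label{genus_prop}
Let $n\ge4$. If $H\le\Gamma$ contains no derangement, then $X/H$ has genus at least $2$.
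\end{prop}
\begin{proof}
Let $H_0$ be the subgroup generated by the groups $H\cap I$, as $I$ ranges over the inertia groups. Each point of $X$ has the same stabilizer in $H_0$ as in $H$, so the map $X/H_0\to X/H$ is unramified.

By Lemma \ref{inertia_lem}, $H_0$ is generated by elementary elements of $H$. By Lemma \ref{common_lem}, it fixes some $\alpha\in R$. The function field of $X/H_0$ therefore contains $\C(t,\alpha)$, which is the function field of $C_1(n)$. Corollary \ref{genus_cor} gives $g(X/H_0)\ge2$, and the Riemann--Hurwitz formula gives
\[[H:H_0]\,\bigl(2g(X/H)-2\bigr)=2g(X/H_0)-2>0.\qedhere\]
\end{proof}

\section{The local-global principle for quadratic polynomials}\label{quadratic_section}

\subsection{Periods 1, 2, and 3}

\begin{proof}[Proof of Theorem \ref{small_thm}]
Let $P\subset\bar K$ be the set of points of period $n$ for $f$, and let $G=\Gal(K(P)/K)$. Since $\#P\le 2^n<3n$, the set $P$ consists of at most two cycles. Points on the same cycle have the same stabilizer in $G$.

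Suppose that every $K_{\p}$ contains a point of period $n$. By Lemma \ref{chebotarev_lem}, every element of $G$ fixes a point of $P$. So $G$ is the union of at most two point stabilizers, and one of them must equal $G$. The corresponding point lies in $K$.
\end{proof}

\subsection{Periods greater than 3}

For $c\in K$, let $R_c\subset\bar K$ be the set of roots of $\Phi_n(c,x)$, and let $G_c=\Gal(K(R_c)/K)$. Since $R_c$ contains all the points of period $n$ for $f_c$, Theorem \ref{large_thm} follows from Lemma \ref{chebotarev_lem} and the next result.

\begin{thm}\label{derangement_thm}
Let $n\ge4$. For all but finitely many $c\in K$, the group $G_c$ contains a derangement of $R_c$.
\end{thm}
\begin{proof}
Embed $K$ in $\C$ and let $L=K(t,R)\subset N$. Replacing $K$ by a finite extension replaces $G_c$ by a subgroup, which only strengthens the claim. We may therefore assume that $K$ is algebraically closed in $L$. Then $\Gal(L/K(t))=\Gamma$, and for each $H\le\Gamma$ the fixed field $L^H$ is the function field of a model of $X/H$ over $K$.

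Discard the finitely many $c$ for which $\Phi_n(c,x)$ has a repeated root. For any other $c\in K$, choose a place of $L$ over $t=c$, and let $H\le\Gamma$ be its decomposition group. The place is unramified, and reduction identifies the action of $H$ on $R$ with the action of $G_c$ on $R_c$. The place of $L^H$ below it has residue field $K$. Thus $c$ is the value of $t$ at a $K$-rational point of $X/H$.

If $G_c$ contains no derangement, then neither does $H$. In that case $X/H$ has genus at least $2$ by Proposition \ref{genus_prop}, and so has finitely many $K$-rational points by Faltings's theorem \cite{faltings}. As $\Gamma$ has finitely many subgroups, only finitely many $c$ arise in this way.
\end{proof}

\begin{rem}
Krumm also considers a variant $\calE^\ast(f_c,n)$: if $\Phi_n(c,x)$ has no root in $K$, then it has no root in $K_{\p}$ for a set of primes of positive density. For $n\ge4$, Theorem \ref{derangement_thm} proves this for all but finitely many $c$. For $n\le3$, the set $R_c$ is the reduction of $R$ and so consists of at most two orbits of $f_c$. The proof of Theorem \ref{small_thm}, applied to $R_c$, then gives $\calE^\ast(f_c,n)$ for every $c$.
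\end{rem}

\section{Periods 4 and 5 over the rational numbers}\label{rational_section}

We now prove Theorem \ref{rational_thm}. By Lemma \ref{chebotarev_lem}, it suffices to show that $G_c$ contains a derangement of $R_c$ for every $c\in\Q$. We use the trace polynomial of Morton \cite{morton_4cycles},
\[\tau_n(t,z)=\prod_A\Bigl(z-\sum_{\alpha\in A}\alpha\Bigr)\in\Z[t,z],\]
where $A$ runs over the cycles in $R$. Reduction at a place over $t=c$ maps these cycles onto the orbits of $f_c$ in $R_c$, which we also call cycles. So the roots of $\tau_n(c,z)$ are the \textit{traces} $\alpha+f_c(\alpha)+\cdots+f_c^{n-1}(\alpha)$ of the cycles in $R_c$, and distinct cycles account for different linear factors, counted with multiplicity.

As in \cite{krumm_lgp}, the arithmetic input consists of published determinations of rational points:
\begin{enumerate}
\item[(a)] For $c\in\Q$, the polynomial $\Phi_4(c,x)$ has no rational root \cite[Thm. 4]{morton_4cycles}.
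\item[(b)] The curve $y^2=u^3-108$ has no affine rational point. It is the curve 108a2 in \cite{cremona}, and it is also used in the study of $\Phi_4$ in \cite[\S4]{krumm_fourth}.
\item[(c)] If $c\in\Q$ and $f_c$ has a Galois-stable cycle of length $5$, then $c\in\{-2,-16/9,-64/9\}$ \cite[Thm. 6 and Table 2]{fps}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{rational_thm} for period $4$]
By \cite{morton_4cycles} we have $\tau_4(c,z)=z^3+(4c+3)z+4$. Its discriminant is $4(u^3-108)$ with $u=-(4c+3)$, which by (b) is neither zero nor a square. So $R_c$ has three cycles, and some element of $G_c$ acts on them as a transposition.

Suppose that $G_c$ contains no derangement. Then no element permutes the three cycles cyclically, so $G_c$ acts on them through a group of order $2$. Let $A$ be the cycle that it preserves. An element that interchanges the other two cycles has a fixed point, and so fixes $A$ pointwise. Such elements generate $G_c$. Hence $A\subset\Q$, contrary to (a).
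\end{proof}

\begin{proof}[Proof of Theorem \ref{rational_thm} for period $5$]
At a fixed point $\alpha$ of $f_c$ we have $\Phi_5(c,\alpha)=\sum_{j=0}^4(2\alpha)^j$. This is nonzero because $[\Q(\alpha):\Q]\le2$, as observed in \cite[\S2.1]{panraksa}. So $R_c$ consists of at most six cycles, all of length $5$.

Suppose that $G_c$ contains no derangement, so that each of its elements preserves some cycle. We claim that $G_c$ has an orbit of at most two cycles. If not, it has either a single orbit or two orbits of size $3$. The first case is impossible by Jordan's theorem that a transitive group of degree greater than $1$ contains a derangement. In the second case a Sylow $3$-subgroup acts on each orbit through a cyclic group of order $3$. It is not the union of the two kernels, so one of its elements preserves no cycle. This proves the claim.

If the orbit consists of one cycle, then $c\in\{-2,-16/9,-64/9\}$ by (c). If it consists of two cycles, with traces $z_1$ and $z_2$, then $(z-z_1)(z-z_2)\in\Q[z]$ divides $\tau_5(c,z)$. The hypothesis on $\calX(\Q)$ then gives $c\in\{-2,-4/3\}$. In all cases $c\in\Z_2$.

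We finish with a well-known use of good reduction at $2$; compare \cite{rajagopal-zhang}. The monic polynomial $f_c^5(x)-x\in\Z_2[x]$ has derivative congruent to $-1$ modulo $2$. Hence its roots are distinct modulo a prime above $2$, and $2$ is unramified in $\Q(R_c)$. If a Frobenius element at $2$ fixed a point of $R_c$, then the five points of its cycle would have distinct reductions in the field with two elements. So this Frobenius element is a derangement, a contradiction.
\end{proof}

\subsection*{Concluding remarks}
Krumm conjectures that the conclusion of Theorem \ref{large_thm} holds for every $c$ when $K=\Q$, and he proves it outside a thin set \cite[\S5]{krumm_lgp}. Theorem \ref{large_thm} replaces that thin set by a finite one for every $n\ge4$. Since it rests on Faltings's theorem, it does not determine the finite set. Showing that the set is always empty would prove, in particular, that no quadratic polynomial over $\Q$ has a rational point of period greater than $3$.

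\end{document}
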